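\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nn}{\notag\\}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\begin{center}
{\Large\bf Existence and selection of striped phases in holography}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that $D=4$ Einstein-Maxwell-pseudoscalar theory has fully backreacted $AdS_4$ black holes which break translations spontaneously. Striped, square and triangular solutions branch off the AdS-Reissner-Nordstr\"om black hole at every temperature at which it has a negative modulated mode. This covers the models that have been studied numerically and a consistent truncation of $D=11$ supergravity. When the axionic coupling is large enough, we show that the branching at the critical temperature is of second order for any choice of the non-linear couplings. We also show that, close to this temperature, stripes have strictly lower free energy than every other small periodic solution, whatever its lattice. No numerical input is used.
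\end{abstract}

\section{Introduction}

At finite temperature and chemical potential, the normal phase of many holographic CFTs is described by the planar AdS-Reissner-Nordstr\"om (AdS-RN) black hole. Parity violating couplings can make this solution unstable at non-zero wavenumber. In $D=5$ the resulting phases are helical, and their construction only requires ODEs \cite{NOP,OP,helical}.

In $D=4$ the instability is driven by a coupling $\theta(\varphi)F\wedge F$ \cite{DG} (see also \cite{BJLL}), and the new black holes solve non-linear PDEs. After the first study \cite{RSSS1}, Donos \cite{Donos} constructed striped solutions numerically in two models, at fixed period, and found a second order transition. Further constructions, including the optimization of the period, appeared in \cite{W1,W2,RSSS2}. The order of the transition is not universal: \cite{W1} found a model whose striped branch leaves AdS-RN towards higher temperatures.

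Since zero modes with different directions can be superposed, it was left open in \cite{Donos} whether a single stripe minimizes the free energy. Withers \cite{W3} constructed rectangular checkerboards. In the models he examined they lose to stripes unless the pseudoscalar is sourced. In a magnetic field a triangular lattice can be preferred \cite{packed}. All of these results are numerical and concern particular couplings. On the rigorous side, Chru\'sciel, Delay and Klinger \cite{CDK} constructed stationary AdS black holes with matter near non-degenerate vacuum solutions. Their solutions are determined by the boundary data, so no symmetry is broken spontaneously. Delay \cite{Delay} recently obtained symmetry breaking vacuum Einstein metrics in nine dimensions by a bifurcation argument. We know of no existence proof for the modulated phases of \cite{DG}.

Here we will establish two results for the full Einstein-matter equations. Theorem \ref{t1} gives striped, square and triangular black holes whenever AdS-RN has a negative modulated mode. It applies to both models of \cite{Donos}. It also applies to the $D=11$ model, whose critical temperature is so low that \cite{Donos,W1} increased the coupling. Theorem \ref{t2} holds when the axionic coupling exceeds a threshold. It shows that the striped branch is of second order, and that near $T_c$ stripes are preferred over all other small periodic solutions. The threshold does not depend on the lattice, but we do not compute its value. The main new ingredients are a maximum principle for static perturbations of AdS-RN and a monotonicity property of the interaction between two critical modes.

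In section \ref{model} we introduce the model and its modulated modes. In section \ref{bh} we set up the non-linear problem and prove the two theorems. Section \ref{disc} contains a discussion, and the linear estimates are collected in the appendices.

\section{The model and its modulated modes}\label{model}

We take the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\big(R-(\partial\varphi)^2-\tau(\varphi)F^2-V(\varphi)\big)-2\int\theta(\varphi)F\wedge F ,\qquad F=dA .
\end{equation}
This is four times the action of \cite{Donos}, with the metric doubled so that the $AdS_4$ radius is one. We assume that $V,\tau$ are even, that $\theta$ is odd, and that all three are real analytic with
\begin{equation}
V=-6-2\varphi^2+\dots,\qquad \tau=1-\frac n{12}\varphi^2+\dots,\qquad \theta=\frac{c_1}{2\sqrt3}\varphi+\dots,\qquad c_1>0 .
\end{equation}
We quantize $\varphi$ with $\Delta=2$. Two examples are
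\begin{align}
V&=-6\cosh(\sqrt{2/3}\,\varphi),& \tau&=\operatorname{sech}(\sqrt6\varphi),& \theta&=\gamma\tanh(\sqrt6\varphi),\label{m1}\\
V&=-6-2\varphi^2,& \tau&=1,& \theta&=\frac{c_1}{2\sqrt3}\varphi .\label{m2}
\end{align}
The first has $n=36$ and $c_1=6\sqrt2\gamma$. For $\gamma=1$ it is a consistent truncation of $D=11$ supergravity on any $SE_7$ manifold \cite{GKVW,GSW}. The cases solved in \cite{Donos} are $\gamma=1.2$ in \eqref{m1} and $c_1=9/2$ in \eqref{m2}.

The normal phase $\Phi_0=(g_0,A_0,0)$ is
\begin{align}\label{RN}
ds^2&=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}f+dx^2+dy^2\Big),\qquad A_0=Q(1-z)\,dt,\nn
f&=1-(1+Q^2)z^3+Q^2z^4 ,
\end{align}
with $0<z\le1$, $\mu=Q$ and $T=(3-Q^2)/4\pi>0$. The ratio $T/\mu$ decreases with $Q$ and agrees with that of \cite{Donos}. Both the theory and $\Phi_0$ are invariant under rotations and translations of the plane, and under reflections combined with $\varphi\to-\varphi$. They are also invariant under the time reversal $\cT$, which combines $t\to-t$ with $(A,\varphi)\to(-A,-\varphi)$.

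The unstable sector of \cite{DG} is
\begin{equation}\label{mode}
\delta g_{ty}=\frac{b(z)}{z^2}\sin kx,\qquad \delta A_y=\frac{\alpha(z)}{\sqrt2}\sin kx,\qquad \varphi=z\,w(z)\cos kx .
\end{equation}
Let us define
\begin{equation}
\kappa=\frac{c_1Q}{\sqrt6},\qquad W=(1+Q^2)z+\Big(\frac n6-2\Big)Q^2z^2 .
\end{equation}
With a suitable orientation the linearized equations read
\begin{align}\label{lin}
(b'/z^2)'-\frac{k^2b}{z^2f}&=2\sqrt2\,Q\alpha',\nn
-(f\alpha')'+k^2\alpha+\sqrt2\,Qb'&=\kappa kzw,\nn
-(fw')'+(k^2+W)w&=\kappa kz\alpha .
\end{align}
For $k>0$ we trade $b$ for a master variable $\psi$, in the spirit of \cite{KI,DG}, by setting $k\psi=2Qz\alpha-b'/(\sqrt2z)$. The first equation becomes $b=-\sqrt2\,z^2f(\psi/z)'/k$. The system is then equivalent to the Euler-Lagrange equations of
\begin{align}\label{form}
\mathcal Q=\int_0^1\Big[&fz^2\big((\psi/z)'\big)^2+(k\psi-2Qz\alpha)^2+f\alpha'^2+k^2\alpha^2\nn
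&+fw'^2+(k^2+W)w^2-2\kappa kz\,\alpha w\Big]dz .
\end{align}
Regular source free modes correspond to $\psi,\alpha,w$ that are regular at $z=1$ and vanish at $z=0$.

The first line of \eqref{form} is positive definite for $k>0$. Minimizing over $\psi$ and $\alpha$ therefore leaves the form of a self-adjoint operator $\cH_k$ on $w\in L^2(0,1)$, with discrete spectrum. We also put $\cH_0=-\partial_zf\partial_z+W$. We denote the lowest eigenvalue of $\cH_k$ by $\lambda(k)$, and we say that AdS-RN has a negative modulated mode if $\lambda(k)<0$ for some $k>0$.

\begin{lemma}\label{l1}
For $k>0$ the eigenvalue $\lambda$ is simple and analytic in $(Q,\kappa,k)$. Its eigenfunction has $w>0$ on $(0,1]$ and $w'(0)>0$. For large $k$ we have $\lambda>0$. If the matrix
\begin{equation}
\mathcal M=\begin{pmatrix}k^2&-2\sqrt3k&0\\-2\sqrt3k&k^2+12&-c_1k/\sqrt2\\0&-c_1k/\sqrt2&k^2+n/2-2\end{pmatrix}
\end{equation}
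has an eigenvalue below $-3/2$, then $\lambda(k)<0$ for all sufficiently small $T/\mu$.
\end{lemma}

\begin{proof}
Replacing $\psi,\alpha,w$ by their absolute values does not increase $\mathcal Q$. For any minimizer, $|w|$ therefore satisfies $-(f|w|')'+(k^2+W-\lambda)|w|\ge0$. The strong maximum principle and Hopf's lemma give the stated positivity. Every ground state thus has one sign, so $\lambda$ is simple and hence analytic. At large $k$ the term $k^2(\alpha^2+w^2)$ dominates.

For $Q^2=3$ we have $f\simeq6(1-z)^2$ near $z=1$. With $\Psi=(\psi,\alpha,w)$, an integration by parts turns the integrand into $f|\Psi'|^2+\Psi^T(\mathcal M+O(1-z))\Psi$. The constant $1/4$ in Hardy's inequality is sharp, so some $\Psi$ with compact support near $z=1$ has $\mathcal Q<0$. This remains true for $Q^2$ slightly below $3$.
\end{proof}

The condition on $\mathcal M$ is the violation of the $AdS_2$ BF bound found in \cite{DG}. For the model \eqref{m1} at $k^2=19/2$ we have $\det(\mathcal M+3/2)=3753-3762\gamma^2$, so it holds for every $\gamma\ge1$. For the model \eqref{m2} it holds at small $k$, because the last diagonal entry is $k^2-2$.

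\section{Modulated black holes}\label{bh}

\subsection{The setup}\label{setup}

We look for stationary solutions $\Phi=\Phi_0+u$, $u=(h,a,\varphi)$, which are periodic under a lattice $\Lambda\subset\mathbb R^2$. Following \cite{CDK} we put $t=-it_E$ and allow complex fields. With radius $\sqrt{1-z}$ and angle $2\pi Tt_E$, the $(z,t_E)$ plane is a disc. The background is then smooth on the fixed manifold $D^2\times T^2$, and depends analytically on $Q$ and on the flat metric of $T^2=\mathbb R^2/\Lambda$.

Let $C^l_\delta$ be the space of tensors $z^\delta\tilde u$, with $\tilde u$ bounded in the H\"older norm $C^{l,1/2}$ of $g_0$. We fix $\delta=7/4$. We let $X\subset C^3_\delta$ and $Y\subset C^1_\delta$ consist of the fields that are invariant under rotations of the disc, and whose components are imaginary if they carry an odd number of $t_E$ indices and real otherwise.

For small $u\in X$ the Lorentzian fields are real. The Cartesian coordinates of the disc continue to Kruskal coordinates, so a smooth solution has a regular bifurcate horizon \cite{CDK}. It has the same $T$ and $\mu$ as $\Phi_0$. Since $\delta>1$, the boundary metric is unchanged and there are no sources for $\varphi$ or for the current.

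We will use the following result of Lee \cite[Theorem C, Propositions D--F]{Lee}. On an asymptotically hyperbolic four-manifold, each operator in the table is Fredholm of index zero from $C^{l+2}_\delta$ to $C^l_\delta$ if $|\delta-3/2|<R$, and its kernel is its $L^2$ kernel.
\begin{equation}\label{lee}
\begin{array}{c|ccccc}
\text{operator}&\Delta_L+6&\Delta_{\rm Hodge}&-\nabla^2-2&-\nabla^2+3&-\nabla^2\\
\text{acting on}&h_{\mu\nu}&\text{1-forms}&\text{scalars}&\text{1-forms}&\text{scalars}\\
R&3/2&1/2&1/2&5/2&3/2
\end{array}
\end{equation}
Here $\Delta_L$ is the Lichnerowicz Laplacian. The operators are self-adjoint, so the same holds on subspaces defined by symmetries.

Let $E(\Phi)$ be the Euler-Lagrange expression of the Euclidean action. As in the DeTurck method \cite{HKW}, we impose a harmonic gauge relative to the background,
\begin{equation}
\cG u=\big(\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu h^\mu{}_\mu,\ \nabla^\mu a_\mu\big)=0 .
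\end{equation}
We consider the functional
\begin{equation}\label{J}
J(u)=\int_0^1\langle E(\Phi_0+su),u\rangle\,ds+\tfrac12\langle\cG u,\cG u\rangle .
\end{equation}
The brackets are bilinear pairings integrated over $D^2\times T^2$, and the last term carries the usual de Donder and Feynman coefficients. The integrals converge because $2\delta>3$. The functional $J$ is real and analytic on a ball in $X$, and its gradient is
\begin{equation}
\mathcal F(u)=E(\Phi_0+u)+\cG^*\cG u\in Y .
\end{equation}
In appendix \ref{ren} we show that, on solutions, $\Omega=TJ/\mathrm{Vol}(T^2)$ is the averaged grand potential density relative to AdS-RN.

In numerical work the gauge condition has to be checked on each solution. For small fields it is automatic.

\begin{lemma}\label{l2}
If $u\in X$ is small and $\mathcal F(u)=0$, then $\cG u=0$ and $E(\Phi_0+u)=0$.
\end{lemma}

\begin{proof}
Let $D_\Phi(v,\chi)=(\mathcal L_vg,\,i_vF+d\chi,\,\mathcal L_v\varphi)$ be the gauge generator. The Noether identity $D_\Phi^*E(\Phi)=0$ gives $(\cG D_\Phi)^*\cG u=0$. On the background,
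\begin{equation}\label{FP}
\cG D_{\Phi_0}(v,\chi)=\big(\nabla^2v+\mathrm{Ric}\,v,\ \nabla^2\chi+\nabla\cdot i_vF_0\big).
\end{equation}
The eigenvalues of $\mathrm{Ric}$ are $-3\pm Q^2z^4<0$. By the maximum principle, neither diagonal entry of this triangular operator annihilates a decaying field. By \eqref{lee}, the operator and its adjoint are isomorphisms $C^2_\delta\to C^0_\delta$. The same is then true of $(\cG D_\Phi)^*$ for small $u$.
\end{proof}

The invertibility of \eqref{FP} also shows that $\cG u=0$ is an admissible gauge. By a \emph{small solution} we will mean a small $u\in X$ that solves the field equations in this gauge. It is smooth by elliptic regularity.

The linearization $L=\mathcal F'(0)$ consists of the first three operators in \eqref{lee}, up to constant invertible factors, plus lower order terms with coefficients $O(z^2)$. These terms are compact, so $L:X\to Y$ is Fredholm of index zero. In appendix \ref{static} we determine its kernel.

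\begin{lemma}\label{l3}
For $0\le Q<\sqrt3$ and any $\kappa$, the kernel of $L$ is spanned by the rotated and translated modes \eqref{mode} with wavevectors $q$ in the dual lattice $\Lambda^*$ and $\cH_{|q|}w=0$. For $q=0$ only $\varphi$ is present. In particular, $L$ is invertible on $\cT$-even fields.
\end{lemma}

We can now perform a Lyapunov-Schmidt reduction. Suppose that, at some base values of $(Q,\Lambda)$, the kernel consists of ground states $w_j$, with $\|w_j\|=1$ and non-zero wavevectors $\pm q_1,\dots,\pm q_N$. We allow a prior restriction to the fields invariant under a group of symmetries. Let $\ell_j(u)$ be the average of $w_je^{-iq_j\cdot x}\varphi/z$ over $z$ and $T^2$. For nearby parameters and small $Z\in\mathbb C^N$ we solve
\begin{equation}\label{border}
\mathcal F(u)\in\mathrm{span}\{\ell_j,\bar\ell_j\},\qquad \ell_j(u)=Z_j .
\end{equation}
The linearization of this problem has index zero. It is injective, since pairing with $\ker L$ forces $Lu=0$, and the $\ell_j$ are coordinates on $\ker L$. The implicit function theorem gives a unique small analytic solution $u(Z)$, which respects all symmetries. Small solutions correspond precisely to the critical points of $\Omega(Z)=TJ(u(Z))/\mathrm{Vol}(T^2)$.

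The function $\Omega$ is even because of $\cT$, and each of its monomials has zero total wavevector. At linear order, \eqref{border} says that $\cH_{|q_j|}w$ is a multiple of $w_j$. Hence
\begin{equation}\label{mj}
\Omega=\sum_jm_j|Z_j|^2+O(|Z|^4),\qquad m_j=\frac{2}{(w_j,\cH_{|q_j|}^{-1}w_j)} .
\end{equation}
By the spectral decomposition of $\cH_{|q_j|}$, the coefficient $m_j$ equals $\lambda(|q_j|)$ times a positive analytic function of the parameters.

\subsection{The solutions}

Our first result holds for arbitrary couplings.

\begin{theorem}\label{t1}
Fix $T/\mu>0$ such that AdS-RN has a negative modulated mode, and let $k_*=\sup\{k:\lambda(k)<0\}$. At this $T/\mu$, three real analytic curves of source free black holes issue from AdS-RN:
\begin{enumerate}
\item[(i)] stripes, which are independent of $y$ and invariant under $(t,y)\to(-t,-y)$;
\item[(ii)] square lattices with a four-fold rotation symmetry;
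\item[(iii)] triangular lattices with a three-fold rotation symmetry.
\end{enumerate}
The shortest wavevectors of the lattice tend to $k_*$ in length at the branching point. Away from that point, $\varphi$ is non-constant on the horizon and its vev is modulated.
\end{theorem}

By lemma \ref{l1}, these solutions exist at all sufficiently low temperatures in the model \eqref{m2}, and in the model \eqref{m1} for every $\gamma\ge1$. For $\gamma=1$ they uplift to $D=11$.

\begin{proof}
We use the length $k$ of the shortest vectors of $\Lambda^*$ as the parameter. In all three cases we impose invariance under $\cT$ combined with $(x,y)\to(-x,-y)$. This makes $\varphi$ an odd function on the plane and removes its homogeneous modes. In addition we impose, respectively, the symmetries in (i), the rotation by $\pi/2$ about $(\pi/2k,\pi/2k)$, or the rotation by $2\pi/3$ about the origin. The invariant modes with $|q|=k$ then form a line, spanned by
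\begin{equation}
\sin kx,\qquad \sin kx+\sin ky,\qquad \sum_{j=1}^3\sin q_j\cdot x\quad\text{with}\quad\sum_jq_j=0 .
\end{equation}
At $k=k_*$ all non-zero wavevectors have $\lambda\ge0$, so the kernel contains only ground states and the reduction applies.

The function $\lambda$ is analytic and not identically zero. It is therefore negative just below $k_*$ and positive just above. Any longer wavevector in the kernel has $\lambda>0$ on both sides of $k=k_*$. By \eqref{mj}, the Hessian of $\Omega$ at $Z=0$ on the invariant subspace is non-singular for $k\ne k_*$, and its determinant changes sign. The local degree of $\nabla\Omega$ jumps, so critical points with $Z\neq0$ accumulate at $(k_*,0)$. This is Krasnoselskii's argument; see \cite{Kiel}. These critical points form a semianalytic set, and the curve selection lemma \cite{Loj} provides an analytic curve of them ending at $(k_*,0)$. By lemma \ref{l2} they solve the field equations.

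On the horizon, the Fourier coefficient of $\varphi$ at $q_j$ is $w_j(1)Z_j+o(|Z|)$. Near the boundary $(\nabla^2+2)\varphi=O(z^{2\delta})$, so each Fourier mode has a well defined $z^2$ coefficient, equal to $w_j'(0)Z_j+o(|Z|)$. Both $w_j(1)$ and $w_j'(0)$ are positive.
\end{proof}

\subsection{Thermodynamics and pattern selection}\label{thermo}

We now vary the axionic coupling at fixed $V$, $\tau$ and $\theta/c_1$. Both \eqref{m1} and \eqref{m2} are families of this kind.

\begin{theorem}\label{t2}
There is a $c_*$ such that the following statements hold for $c_1>c_*$.
\begin{enumerate}
\item[(a)] There is a $T_c$ above which AdS-RN has no stationary zero modes. At $T_c$ the zero modes lie on a single circle $|q|=k_c>0$, and
\begin{equation}\label{Tc}
0.0226<\frac{T_c}{c_1\mu}<0.0229 .
\end{equation}
\item[(b)] For $(T,k)$ near $(T_c,k_c)$, a small striped solution of period $2\pi/k$ exists if and only if $\lambda(k)<0$, and it is unique up to translations. For $T<T_c$ its free energy is minimized at a unique wavenumber $k(T)$, which is analytic in $T$. There the amplitude scales as $(1-T/T_c)^{1/2}$, and for some $C>0$
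\begin{equation}
\Omega/\mu^3=-C\,(1-T/T_c)^2+O\big((1-T/T_c)^3\big).
\end{equation}
\item[(c)] Let $\Lambda$ range over any compact set of lattices. For $T$ close enough to $T_c$, every small enough $\Lambda$-periodic solution other than AdS-RN has $T<T_c$. It is either a stripe or has strictly larger free energy than a stripe at the same $T$ and $\mu$.
\end{enumerate}
Moreover, let $t_0\in(0,1)$. If $c_1$ is large enough, depending on $t_0$, then at every $T\in[t_0T_c,T_c)$ there is a striped black hole with lower free energy than AdS-RN.
\end{theorem}

The proof starts from a probe limit, of the kind used in $D=5$ in \cite{OP}. We put
\begin{equation}
\varepsilon=\sqrt6/c_1,\qquad Q=\varepsilon\kappa,\qquad u=\varepsilon\hat u .
\end{equation}
Inspection of \eqref{action} shows that $\mathcal F/\varepsilon$ and $J/\varepsilon^2$ are analytic in $(\varepsilon,\kappa,\hat u)$, including at $\varepsilon=0$. At $\varepsilon=0$ the metric perturbation has a decoupled quadratic action. The matter fields live on the AdS-Schwarzschild black hole, with $A_0=\kappa(1-z)dt$, $V=-6-2\varphi^2$, $\tau=1$ and $\theta=\varphi/\sqrt2$. From now on we use the rescaled quantities and drop the hats.

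\paragraph{The critical point.} In appendix \ref{curve} we prove the following.

\begin{lemma}\label{l4}
At $\varepsilon=0$, $\lambda(k)$ has the sign of $K(k)-\kappa^2$. The function $K$ is analytic and diverges as $k\to0$ and $k\to\infty$. It has exactly one critical point, a non-degenerate minimum, whose value lies in $[18.2,18.58]$. Along $\kappa^2=K(k)$ the zero mode has $w=\rho\alpha$ for a constant $\rho>0$, with $\alpha>0$ and $\alpha'>0$ on $(0,1)$.
\end{lemma}

For bounded $\kappa$ and small $\varepsilon$, we have $\lambda>0$ uniformly at large $k$ and at small $k\ge0$. This follows by dropping the first two terms of \eqref{form}. For intermediate $k$ the function $\lambda$ is analytic in $\varepsilon$, and at $\varepsilon=0$ we have $\partial_\kappa\lambda=-2k\int z\alpha w<0$ for $\kappa>0$.

By the implicit function theorem, for small $\varepsilon$ there is a first value $\kappa_c$ at which $\lambda$ vanishes. It does so at a single wavenumber $k_c$, where
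\begin{equation}\label{trans}
\partial_\kappa\lambda<0,\qquad \partial_k\lambda=0,\qquad \partial_k^2\lambda>0 .
\end{equation}
Since $T_c/c_1\mu\to3/(4\pi\sqrt6\,\kappa_c)$ as $\varepsilon\to0$, lemmas \ref{l3} and \ref{l4} give part (a).

\paragraph{The quartic term.} Consider a base point at which the kernel has wavevectors $\pm q_1,\dots,\pm q_N$ of common length $k$. Let $u_1$ be the kernel element with amplitudes $Z_j$, and let $J_p$ be the term of degree $p$ in $J$. The quartic part of $J(u(Z))$ is
\begin{equation}\label{J4}
J_4(u_1)-\tfrac12\big\langle J_3'(u_1),L^{-1}J_3'(u_1)\big\rangle ,
\end{equation}
where $L^{-1}$ is defined because $J_3'(u_1)$ is $\cT$-even. Four planar vectors of equal length can only sum to zero in opposite pairs. With $s_j=|Z_j|^2$ and $s=\sum_js_j$, the quartic part of $\Omega$ therefore has the familiar form \cite{CH}
\begin{equation}\label{quartic}
\Gamma_0\,s^2+\sum_{i<j}\Gamma_1(\omega_{ij})\,s_is_j ,
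\end{equation}
where $\omega_{ij}$ is the angle between $q_i$ and $q_j$.

On $\cT$-even fields proportional to $e^{iq\cdot x}$, $L$ is a bounded operator between weighted spaces on the disc. It is polynomial in $q$, and by lemma \ref{l3} it is invertible for every $q\in\mathbb R^2$, including $q=0$. Its inverse is thus continuous in $(\varepsilon,\kappa,q)$. It follows from \eqref{J4} that $\Gamma_0$ and $\Gamma_1$ are continuous in $(\varepsilon,\kappa,k)$, and jointly in $\omega$ on the \emph{closed} interval $[0,\pi]$. This is what makes $c_*$ independent of the lattice.

At $\varepsilon=0$ we have $J_4=0$, and the only field sourced at second order is $a_t$. It enters the free energy density through
\begin{equation}
-2\Big[(\partial_za_t)^2+\frac{(\partial_xa_t)^2+(\partial_ya_t)^2}f\Big]\pm2\sqrt2\,a_t\,\mathbf B\cdot\nabla\varphi ,
\end{equation}
where $\mathbf B$ is the curl of $a$ in the flat coordinates $(x,y,z)$. Extremizing over $a_t$ gives the average of $(\mathbf B\cdot\nabla\varphi)\,G\,(\mathbf B\cdot\nabla\varphi)$. On a mode of wavenumber $q$,
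\begin{equation}
G=G_q=\big(-\partial_z^2+q^2/f\big)^{-1},
\end{equation}
with Dirichlet conditions at both ends.

Let $\mathcal Y=\sum_j(Z_je^{iq_j\cdot x}+\text{c.c.})$. The linear mode has $\varphi=\rho z\alpha\mathcal Y$, $B_z=k\alpha\mathcal Y/\sqrt2$ and $B_i=\alpha'\partial_i\mathcal Y/(\sqrt2k)$. Hence
\begin{equation}
\mathbf B\cdot\nabla\varphi=\frac{\rho k}{\sqrt2}\Big[\alpha(z\alpha)'\,\mathcal Y^2+\frac{z\alpha\alpha'}{k^2}\,\partial_i\mathcal Y\,\partial_i\mathcal Y\Big].
\end{equation}
Two waves at an angle $\omega$ produce a source of wavenumber $2k\cos(\omega/2)$, with profile $j_\omega$ and energy $\beta(\omega)$ given by
\begin{equation}
j_\omega=\alpha^2+(1-\cos\omega)\,z\alpha\alpha',\qquad \beta(\omega)=\int_0^1j_\omega\,G_{2k\cos(\omega/2)}\,j_\omega\,dz .
\end{equation}
The wavevectors $0$, $\pm2q_j$ and $\pm q_i\pm q_j$ contribute in total
\begin{equation}
\frac{\rho^2k^2}2\Big[4\beta(\pi)s^2+2\beta(0)\sum_js_j^2+8\sum_{i<j}\big(\beta(\omega_{ij})+\beta(\pi-\omega_{ij})\big)s_is_j\Big].
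\end{equation}
Comparing with \eqref{quartic}, we obtain
\begin{align}
\Gamma_0&=\rho^2k^2\big(2\beta(\pi)+\beta(0)\big),\nn
\Gamma_1(\omega)&=\rho^2k^2\big(4\beta(\omega)+4\beta(\pi-\omega)-2\beta(0)\big).
\end{align}

By lemma \ref{l4}, $j_\omega$ is positive and increases pointwise with $\omega$. The kernel of $G_q$ is positive, and by the resolvent identity it decreases pointwise with $q$. It follows that $\beta$ is positive and increasing on $[0,\pi]$, so that
\begin{equation}\label{pos}
\Gamma_0>0,\qquad \Gamma_1(\omega)\ge6\rho^2k^2\beta(0)>0 .
\end{equation}
By continuity, $\Gamma_0>0$ and $\min_\omega\Gamma_1>0$ at $(\kappa_c,k_c)$ for all small $\varepsilon$. We fix such an $\varepsilon>0$, so that we are dealing with the fully backreacted theory.

\paragraph{Stripes.} For a single mode, $\Omega=ms+(\Gamma_0+o(1))s^2$ is a strictly convex analytic function of $s$. Here and below $o(1)$ tends to zero as $Z\to0$ and the parameters approach the base point. There is a small critical point with $s>0$ exactly when $m<0$, and it is unique. It has
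\begin{equation}\label{stripe}
s=-\frac m{2\Gamma_0}(1+o(1)),\qquad \Omega=-\frac{m^2}{4\Gamma_0}(1+o(1))=-\lambda^2\,\tilde C(\kappa,k),
\end{equation}
with $\tilde C$ positive and analytic. Minimizing $\Omega$ over $k$ amounts to minimizing $\lambda\tilde C^{1/2}$. By \eqref{trans} this has a unique non-degenerate minimum, at $k=k_c+O(\kappa-\kappa_c)$. The minimum value vanishes linearly in $\kappa-\kappa_c$, which proves part (b).

\paragraph{All other patterns.} By compactness it is enough to prove (c) for lattices near a given $\Lambda_0$. If $\Lambda_0^*$ has no vector of length $k_c$, then $L$ is invertible and AdS-RN is the only small solution. Otherwise we reduce at $(\kappa_c,\Lambda_0)$. If all $m_j\ge0$, which is the case for $T\ge T_c$, then \eqref{quartic} makes the radial derivative of $\Omega$ positive for $Z\ne0$. So we may assume that some $m_j<0$.

Let $\Omega_j(s_j)$ be the restriction of $\Omega$ to the $j$-th axis. This axis is the fixed set of the translations orthogonal to $q_j$, so the non-zero critical points of $\Omega_j$ are stripes. Put $\Pi=\sum_{i<j}s_is_j$, and let $s_l$ be the largest of the $s_j$, so that $\Pi\ge s(s-s_l)/N$.

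Conservation of the wavevector forces every monomial that mixes different indices to contain at least two factors with index other than $l$. The mixed terms of degree six and higher are therefore $O(s^2(s-s_l))=O(s\Pi)$. Thus
\begin{equation}
\Omega=\sum_j\Omega_j(s_j)+\sum_{i<j}\big(2\Gamma_0+\Gamma_1(\omega_{ij})\big)s_is_j+o(1)\,\Pi .
\end{equation}
The function $\Omega_j(s)/s$ has derivative $\Gamma_0+o(1)$, and so
\begin{equation}
\Omega_j(s_j)-\frac{s_j}s\,\Omega_j(s)=-(\Gamma_0+o(1))\,s_j(s-s_j).
\end{equation}
Summing over $j$ and using $\sum_js_j(s-s_j)=2\Pi$, we find
\begin{equation}
\Omega\ \ge\ \sum_j\frac{s_j}s\,\Omega_j(s)+\tfrac12\Big(\min_\omega\Gamma_1\Big)\Pi .
\end{equation}
By convexity, each $\Omega_j(s)$ is at least the lowest of the stripe free energies \eqref{stripe} on this lattice. Unless $Z$ lies on an axis we have $\Pi>0$. This proves part (c).

\paragraph{Lower temperatures.} As $\varepsilon\to0$ we have $T/T_c\to\kappa_c/\kappa$, so the range $[t_0T_c,T_c)$ corresponds to a bounded range of $\kappa>\kappa_c$. For small $\varepsilon$ we have $\lambda(k_c)<0$ throughout this range. The upper edge $k_*$ of the unstable band is then uniformly close to a compact arc of the curve $\kappa^2=K(k)$ with $k\ge k_c$.

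On this arc $K$ is increasing, so all higher harmonics have $\lambda>0$. The homogeneous mode also has $\lambda>0$, and $\Gamma_0>0$ by \eqref{pos}. These conditions persist for small $\varepsilon$. For $k$ slightly below $k_*$, equation \eqref{stripe} then gives a stripe with $\Omega<0$. This completes the proof of theorem \ref{t2}. \hfill$\square$

\section{Discussion}\label{disc}

We have shown that modulated black holes exist whenever AdS-RN has a negative modulated mode. At large axionic coupling we have also determined the order of the transition and the preferred pattern. The selection mechanism is electrostatic. Two current density waves create a charge density wave, whose Coulomb energy is smallest when the two waves are parallel. Perturbative comparisons of holographic lattices have been made in other models, for example in \cite{BESS}, and the patterns allowed by a pseudoscalar order parameter were studied in \cite{BCM}. In our case the monotonicity of $\beta$ treats all lattices at once, including those with many critical wavevectors.

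Theorem \ref{t2} has two limitations. First, $c_*$ is not explicit. For the two couplings used in \cite{Donos} we have therefore proved existence, but the order of the transition remains a numerical result. The example of \cite{W1} indicates that some restriction on the coupling is needed. Second, part (c) compares periodic solutions near AdS-RN, with cells in an arbitrary compact set. It does not exclude distant or aperiodic solutions, or a change of pattern at lower temperature.

It would be interesting to bound the gravitational contribution to \eqref{J4}, which would give a value for $c_*$. Following the branches of theorem \ref{t1} to large amplitude and to $T=0$ would require a priori estimates beyond those obtained here.

\appendix

\section{The renormalized action}\label{ren}

On a cutoff surface of constant $z$, with induced metric $\gamma_{ij}$ and extrinsic curvature $\mathcal K_{ij}$, we add to \eqref{action} the standard terms $\int\sqrt{-\gamma}\,(2\mathcal K-4-\varphi^2)$. The variation of the total action is the bulk term $\langle E,\delta\Phi\rangle$ plus a boundary term. In the latter, $\delta\gamma_{ij}$, $\delta A_i$ and $\delta\varphi$ multiply constant multiples of
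\begin{equation}
\mathcal K^{ij}-\mathcal K\gamma^{ij}+(2+\tfrac12\varphi^2)\gamma^{ij},\qquad (\tau F+\theta\,{*F})^{ni},\qquad \partial_n\varphi+\varphi ,
\end{equation}
where $n$ denotes the unit normal.

Along the path $\Phi_0+su$, these momenta and the variations all have norm $O(z^\delta)$, while $\sqrt{-\gamma}=O(z^{-3})$. The boundary term is $O(z^{2\delta-3})$ and vanishes in the limit. The first term of \eqref{J} is thus the difference of the renormalized Euclidean actions of $\Phi$ and $\Phi_0$. On a solution the second term vanishes. Multiplying by $T/\mathrm{Vol}(T^2)$ gives the difference of the averaged grand potentials \cite{thermo}.

\section{Stationary perturbations of AdS-RN}\label{static}

Here we prove lemma \ref{l3}. For toroidal vacuum black holes, non-degeneracy was shown in \cite{CDK2}. Our argument never uses the relation between $Q$ and $\kappa$, so it also covers the limit $\varepsilon=0$ of section \ref{thermo}.

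Let $Lu=0$. The linearized form of lemma \ref{l2} gives $\cG u=0$, so $u$ solves the linearized field equations. The lower order terms in $Lu$ are $O(z^{\delta+2})$. The kernels and cokernels in \eqref{lee} do not depend on the weight within the stated ranges, so the decay improves to
\begin{equation}
|h|=O(z^{3-}),\qquad |a|,\ |\varphi|=O(z^{2-}),
\end{equation}
and likewise for all derivatives. Here $z^{p-}$ means any power below $p$. If $u=D_{\Phi_0}(v,\chi)$ with smooth decaying $v$ and $\chi$, then $u=0$ by \eqref{FP} and the maximum principle. It is therefore enough to work modulo such gauge transformations.

We decompose $u$ into Fourier modes and first take a mode $e^{ikx}$ with $k>0$. The symmetries $\cT$ and $y\to-y$ split it into four sectors.

\paragraph{The sector $(h_{ty},a_y,\varphi)$.} This is \eqref{mode}, which satisfies $\cG u=0$ identically. The decay above gives $\psi,\alpha,w=O(z^{1-})$, so $\cH_kw=0$. Conversely, a zero mode of $\cH_k$ gives $\alpha,w=O(z)$ and $b=O(z^2)$ with $b(1)=0$, and hence an element of $X$.

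\paragraph{The sector $(h_{zy},h_{xy})$.} We write the perturbation as $dy\to dy+\varpi$, with $\varpi$ a one-form on the $(z,x)$ plane. The equations say that $fz^{-2}(d\varpi)_{zx}$ is constant. Since $k\ne0$ it vanishes. Then $\varpi=d(\varpi_x/ik)$ is pure gauge, with a decaying parameter.

\paragraph{The sector $(h_{tz},h_{tx},a_z,a_x)$.} We write $dt\to dt+\varpi$ and $A=A_t(dt+\varpi)+\tilde a$. The equations say that
\begin{equation}
\mathcal B=f(d\tilde a+A_t\,d\varpi)_{zx}\qquad\text{and}\qquad f^2z^{-2}(d\varpi)_{zx}-4A_t\mathcal B
\end{equation}
are constant. Both vanish, and $\varpi,\tilde a$ are again pure gauge.

\paragraph{The static scalar sector.} We pass to the Regge-Wheeler gauge, as in \cite{MOK}, by subtracting the diffeomorphism
\begin{equation}
v^x=\frac{z^2(h_{xx}-h_{yy})}{2ik},\qquad v^z=\frac f{ik}\big(z^2h_{zx}-\partial_zv^x\big).
\end{equation}
This vector is smooth on the disc and has $|v|=O(z^{1-})$. After using the difference of the $xx$ and $yy$ equations, the metric is
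\begin{equation}
z^2ds^2=-f(1+2\nu)dt^2+(1-2\nu)\frac{dz^2}f+(1+2\sigma)(dx^2+dy^2),
\end{equation}
with $\nu,\sigma,a_t=O(z^{1-})$ and $a_t(1)=0$. Define $U=f\nu/z^2$ and $P=z^2(U'+2Qa_t)/f$. The $zx$ and $tt$ Einstein equations, the Gauss law and the radial constraint give
\begin{gather}
\sigma'=-P,\qquad fP'=k^2\nu,\qquad fa_t''=k^2a_t-2QfP,\label{st}\\
k^2(\sigma+\nu)=2U+\Big(\frac{2f}z-f'\Big)P+4Qza_t-2Qz^2a_t' .\label{con}
\end{gather}
The coefficients are real, so we may take the radial profiles to be real. The first equation shows that $P$ is finite at the horizon. The second gives $P=P_0+O(z^{2-})$ at the boundary, and we may assume $P_0\ge0$. The constraint then implies
\begin{equation}\label{bc}
\lim_{z\to0}\,(U+P_0/z)=0 .
\end{equation}

Put $B=fP$ and $C=k^2a_t/2Q$. If $Q=0$, the Gauss law gives $a_t=0$, and in what follows we set $C=0$ and omit its equation. Using \eqref{st} and $(f'/z^2)'=4Q^2$ we find
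\begin{equation}\label{coop}
f\Big(\frac{B'}{z^2}\Big)'=\frac{k^2}{z^2}B+4Q^2(B-C),\qquad fC''=k^2(C-B),
\end{equation}
with $B(0)=P_0$ and $C(0)=B(1)=C(1)=0$.

This system obeys a maximum principle. Suppose that the maximum of $\max(B,C)$ over $[0,1]$ exceeds $P_0$. If $B$ attains it, the first equation gives $B''>0$ at an interior maximum. If only $C$ attains it, the second gives $C''>0$ there. Both are impossible. The same argument excludes a negative minimum, so $0\le B,C\le P_0$, and in particular $Qa_t\ge0$.

Integrating $U'=B/z^2-2Qa_t$ from the horizon, where $U=0$, we obtain
\begin{equation}
U+\frac{P_0}z=P_0+\int_z^1\Big(\frac{P_0-B}{\tilde z^2}+2Qa_t\Big)d\tilde z\ \ge\ P_0 .
\end{equation}
By \eqref{bc}, $P_0=0$. Hence $B=C=0$, and \eqref{st} and \eqref{con} give $\nu=\sigma=a_t=0$.

\paragraph{Homogeneous modes.} For $q=0$ the scalar decouples and obeys $\cH_0w=0$. The components $h_{tz},h_{zi},a_z$ are removed by gauge parameters integrated from $z=0$. The traceless part $\tilde h$ of $z^2h_{ij}$ obeys $(f\tilde h'/z^2)'=0$, so regularity and decay force $\tilde h=0$.

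For $b=z^2h_{ti}$ and $a_i$, the equations say that $b'/z^2-4Qa_i$ and $fa_i'-Qb$ are constant. The second constant is zero, as we see at the horizon. We multiply the first by $b'$ and integrate, using $b(0)=b(1)=0$. This gives $\int(b'^2/z^2+4fa_i'^2)=0$, so $b=a_i=0$.

By the linearized Birkhoff theorem, the remaining isotropic modes are variations of $\mu$ and of the horizon position $z_h$ within the AdS-RN family, up to a rescaling of $t$ and a reparametrization of $z$. The decay excludes the rescaling and fixes $\mu$. Smoothness on the disc fixes $T$. Since $4\pi T=3/z_h-\mu^2z_h$ has non-zero derivative in $z_h$, it also fixes $z_h$. These modes are therefore pure gauge, which completes the proof. \hfill$\square$

\section{The critical curve in the probe limit}\label{curve}

Here we prove lemma \ref{l4}. At $Q=0$ we have $f=1-z^3$, and $\psi$ decouples. The operator on $(\alpha,w)$ is
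\begin{equation}
-\partial_zf\partial_z+k^2+z\begin{pmatrix}0&-\kappa k\\-\kappa k&1\end{pmatrix},
\end{equation}
and a constant rotation diagonalizes it. We write the lower eigenvalue of the matrix as $-(3+\eta)$, so that $(\eta+3)(\eta+4)=\kappa^2k^2$. Its eigenvector has $w/\alpha=\rho=(3+\eta)/\kappa k>0$.

Let $L_0=-\partial_zf\partial_z-3z$. Its ground state is the function $z$, with eigenvalue zero. In this state the variable $z$ has mean $3/4$ and variance $3/80$. Let $-p(\eta)$ be the lowest eigenvalue of $L_0-\eta z$. Then $p$ is analytic and convex with $p(0)=0$, and $p'=\langle z\rangle\in[3/4,1)$ for $\eta\ge0$. The form \eqref{form} is positive exactly when $k^2>p(\eta)$. The critical curve is therefore
\begin{equation}
k^2=p(\eta),\qquad \kappa^2=K=\frac{(\eta+3)(\eta+4)}{p(\eta)},\qquad \eta>0 ,
\end{equation}
and $K$ diverges at both ends.

On this curve $\alpha>0$ and $(f\alpha')'=(k^2-(3+\eta)z)\alpha$. Hence $f\alpha'$ starts at a positive value, increases, and then decreases to zero at $z=1$. This shows that $\alpha'>0$ on $(0,1)$.

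We next bound the second eigenvalue $E_1$ of $L_0$, using the one-dimensional form of the Bakry-\'Emery argument \cite{BE}. Write the eigenfunction as $z\phi$, so that $f\phi''+\mathsf d\,\phi'=-E_1\phi$ with $\mathsf d=2/z-5z^2$. Then $Y_1=\phi'$ vanishes at $z=0$ and satisfies
\begin{equation}
fY_1''+(f'+\mathsf d)Y_1'+(\mathsf d'+E_1)Y_1=0 .
\end{equation}
Up to a sign, $Y_1$ has a positive maximum at some $z\in(0,1]$. There the first two terms are non-positive. This includes the case $z=1$, where $f=0$, $f'+\mathsf d=-6$ and $Y_1'\ge0$. Thus
\begin{equation}
E_1\ge\min_z\,(10z+2/z^2)=3\cdot50^{1/3}>11 .
\end{equation}
For $0\le\eta\le7$, the gap of $L_0-\eta z$ is then at least $11-\eta+p\ge11-\eta/4>9$. The variance of $z$ in any state is at most $1/4$, so second order perturbation theory gives $p''\le1/18$ in this range.

At a critical point of $K$ we have $(2\eta+7)p=(\eta+3)(\eta+4)p'$. This is impossible for $\eta\ge7$, where $p\ge3\eta/4$, $p'<1$ and $\frac34\eta(2\eta+7)>(\eta+3)(\eta+4)$. At a critical point with $\eta<7$ we have $K=(2\eta+7)/p'\le28$, and therefore
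\begin{equation}
p\,\frac{d^2K}{d\eta^2}=2-Kp''\ge2-\frac{28}{18}>0 .
\end{equation}
Every critical point is a non-degenerate minimum, so there is exactly one.

Finally we bound the minimum. From $p\ge3\eta/4$ we get $\min K\le\frac43(7+4\sqrt3)<18.58$. For a lower bound, we split a trial function into its components along and orthogonal to the ground state of $L_0$. This bounds $p$ by the top eigenvalue of
\begin{equation}
\begin{pmatrix}3\eta/4&\eta\sqrt{3/80}\\ \eta\sqrt{3/80}&\eta-11\end{pmatrix}.
\end{equation}
For $\eta\le7$ it follows that
\begin{equation}
p\le\frac{3\eta}4+\frac{3}{80}\,\frac{\eta^2}{11-\eta/4}\le\frac{3\eta}4+\frac{\eta^2}{240}.
\end{equation}
The quadratic $(\eta+3)(\eta+4)-18.2\,(3\eta/4+\eta^2/240)$ has discriminant $6.65^2-44.36<0$. Hence $\min K>18.2$. \hfill$\square$

\end{document}
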